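\documentclass[11pt]{article}

\usepackage{amssymb,latexsym}
\usepackage{amsmath}
\usepackage{eucal}

\title{Derived Categories and Strong Morita Equivalence of $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\PA}{\mathcal P_{\mathcal A}}
\newcommand{\PB}{\mathcal P_{\mathcal B}}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\D}{\mathsf D}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\SP}[1]{\left\langle #1 \right\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
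\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{{\hspace*{\fill} $\square$\\}}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Bursztyn and Waldmann, building on work of Ara, showed that two
$C^*$-algebras are strongly Morita equivalent if and only if their
Pedersen ideals are formally Morita equivalent. We show that it is
enough for the Pedersen ideals to have linearly equivalent derived
categories. No countability assumption is made, and the equivalence need
not respect involutions, norms, or even exact triangles. It only has to
commute with the shift, and this condition cannot be dropped. Without
linearity, the derived category determines the $C^*$-algebra exactly up
to strong Morita equivalence and passage to the opposite algebra on a
direct summand. The main step is a splitting theorem for perfect
complexes over $C^*$-algebras. It also shows that every unital ring
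derived equivalent to a unital $C^*$-algebra is Morita equivalent to it.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{IntroSec}

Strong Morita equivalence of $C^*$-algebras is defined through complete
bimodules with positive inner products, and it is natural to ask how much
of this structure can be recovered from algebra alone. For unital
$C^*$-algebras, Beer \cite{Beer} proved that Morita equivalence as
complex algebras suffices. In the non-unital case the appropriate
algebraic object is the Pedersen ideal $\PA$, the smallest dense ideal of
$\cA$. Ara \cite{Ara} showed that $\cA$ and $\cB$ are strongly Morita
equivalent precisely when $\PA$ and $\PB$ are Morita $^*$-equivalent.
Bursztyn and Waldmann \cite[Thm.~3.7]{BW01} obtained the same statement
for their formal Morita equivalence, and later extended it to Picard
groupoids \cite{BW05}. A characterization by categories of operator
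modules is due to Blecher \cite{Blecher}.

All these results start from a bimodule or from an equivalence of module
categories. In ring theory there is a much coarser relation, namely
equivalence of derived categories \cite{Rickard}. Under such an
equivalence modules correspond to complexes, and neither the module
category nor the lattice of ideals is preserved in general. It is known
to imply Morita equivalence when one of the rings is commutative or local
\cite{Yek99,RZ}, for associative deformations of commutative rings
\cite{Yek10}, and for certain PI algebras \cite{WuZhu}. These results go
back to the structure of complexes over local rings, which is of no help
for, say, a simple $C^*$-algebra. In this paper we treat $C^*$-algebras.

First, we strengthen the theorem of Bursztyn and Waldmann as follows
(Theorem~\ref{MainTheo}): \emph{two $C^*$-algebras are strongly Morita
equivalent if and only if the derived categories of their Pedersen ideals
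are $\mathbb C$-linearly equivalent}. To our knowledge this is new even
for unital algebras, where it concerns the ordinary derived categories of
all modules. We use only that the equivalence commutes with the shift. We
also classify the $C^*$-algebras whose derived categories are equivalent
by a functor that need not be linear.

Second, we show that the underlying rigidity needs a $C^*$-algebra on one
side only (Theorem~\ref{DerivedTheo}). It comes from an analytic fact: if
a perfect complex $K$ over a unital $C^*$-algebra has $\Hom(K,K[1])=0$,
then $K$ is a sum of shifted projective modules. A Pedersen ideal may
have no non-zero finitely generated projective modules, so that Rickard's
tilting complexes are not available. We therefore prove a version of this
fact for morphisms with local units, in place of objects.

Finally, we deduce that the lattice of closed $^*$-ideals of a Pedersen
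ideal is a derived invariant. We also observe that the invariance of this
lattice for general $^*$-algebras, \cite[Thm.~5.4]{BW01}, holds under
weaker hypotheses than those imposed there.

Section~\ref{PrelimSec} introduces the derived category of a non-unital
ring. Sections~\ref{PerfectSec} and~\ref{DerivedSec} are the core of the
paper: they contain the splitting theorem and the passage from a derived
equivalence to a Morita context. In Section~\ref{CStarSec} we turn this
context into an imprimitivity bimodule and obtain the main theorem.
Section~\ref{IdealSec} deals with closed $^*$-ideals and with examples
showing that the hypotheses are sharp.

\section{Preliminaries}
\label{PrelimSec}

We collect here what we need about modules over non-unital rings,
following Quillen \cite{Quillen} and Garc\'{\i}a and Sim\'on \cite{GS}.
Modules are right modules unless stated otherwise. For a unital ring $S$
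we write $\D(S)$ for the unbounded derived category of all $S$-modules,
and we put $\Hom^\bullet(M,N)=\bigoplus_n\Hom(M,N[n])$.

An ideal $J\subseteq S$ is \emph{flat idempotent} if $J^2=J$ and $J$ is
flat as a left $S$-module. Then $J\otimes_SJ\cong J$, and the functor
$\Gamma M=\Gamma_JM=M\otimes_SJ$ is exact and preserves direct sums. We
have $\Gamma M=0$ if and only if $MJ=0$. The kernel and the cokernel of
the multiplication map $\Gamma M\to M$ are killed by $J$, and $M$ is
called \emph{firm} if this map is bijective. Firm modules form an abelian
category, which depends only on the ring $J$. Through
$M\mapsto M/\{m\mid mJ=0\}$, with inverse $\Gamma$, it is equivalent to
the category $\mathsf{Mod}$-$J$ used in \cite[Sect.~3]{BW01}, which
consists of the modules $M=MJ$ having no non-zero element killed by $J$.

We denote the derived category of firm modules by $\D(J)$. For $J=S$ this
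is the usual $\D(S)$. Since $\Gamma$ is exact, it identifies $\D(J)$ with
the full subcategory of those $M\in\D(S)$ for which $\Gamma M\to M$ is an
isomorphism, i.e.\ the complexes with firm cohomology. This subcategory
is closed under cones, direct sums and summands. If $X\in\D(J)$ and
$\Gamma M=0$, then $\Hom^\bullet(X,M)=0$ by naturality of
$\Gamma\to\id$. Applying this to the cone of $\Gamma M\to M$ gives
\begin{equation}
\label{AdjEq}
    \Hom(X,\Gamma M)\cong\Hom(X,M)
    \qquad\text{for } X\in\D(J),\; M\in\D(S).
\end{equation}
The ring $S$ acts on the module $J$ by left multiplication, so
$\Hom(J,N)$ is a right $S$-module by precomposition.

\begin{lemma}
\label{CohomLem}
For $N\in\D(J)$ there is a natural isomorphism
$\Hom(J,N)\otimes_SJ\cong H^0(N)$.
\end{lemma}
\begin{proof}
Apply $\Hom(\,\cdot\,,N)$ to the sequence of bimodules
$0\to J\to S\to S/J\to0$. The terms $\Hom(S/J,N[n])$ of the long exact
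sequence are killed by $J$. Hence $H^0(N)=\Hom(S,N)\to\Hom(J,N)$ becomes
bijective after applying $\Gamma$, and $H^0(N)$ is firm.
\end{proof}

We say that $J$ has \emph{enough local units} if $bJ=0$ implies $b=0$ for
$b\in J$, and if $J$ is generated as an ideal by elements $b$ for which
there are $e,f\in J$ with
\begin{equation}
\label{LocalEq}
    eb=be=b,\qquad fe=ef=e.
\end{equation}
This is trivially the case for $J=S$.

For a $C^*$-algebra $\cA$, let $\widetilde{\cA}$ be the algebra with a
unit adjoined. A $^*$-ideal is \emph{root-closed} if it contains the
square roots of its positive elements. Examples are $\cA$ itself and the
Pedersen ideal $\PA$, see \cite[Sect.~5.6]{Ped}. (By \cite{GKT} the
root-closed $^*$-ideals are exactly the idempotent ideals, but we will
not use this.) Flatness results like the next one go back to Wodzicki
\cite{Wod}.

\begin{lemma}
\label{FlatLem}
A root-closed $^*$-ideal $I$ of a unital $C^*$-algebra $R$ is flat
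idempotent. The ideal $\PA\subseteq\widetilde{\cA}$ has enough local
units.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_n\in I$ and $h=\sum_ia_i^*a_i$. The limits
$s_i=\lim_{\eps\to0}a_i(h+\eps)^{-1/4}$ exist in norm, and
$a_i=s_ih^{1/4}=(s_ih^{1/8})h^{1/8}\in I^2$. A relation
$\sum_ir_ia_i=0$ with $r_i\in R$ implies $\sum_ir_is_i=0$. So $I$ is flat
by the equational criterion.

The elements $g(h)$, with $0\le h\in\cA$ and $0\le g\in C_c(0,\infty)$,
lie in $\PA$ and generate a dense ideal. By minimality they generate
$\PA$. They satisfy (\ref{LocalEq}) with $e$ and $f$ of the same form.
Finally, $b\PA=0$ gives $bb^*=0$.
\end{proof}

Let $J\subseteq S$ and $I\subseteq R$ be flat idempotent ideals. A
\emph{surjective Morita context} between them consists of an
$(S,R)$-bimodule $\fX$, an $(R,S)$-bimodule $\fY$, and bimodule maps
$\fX\otimes_R\fY\to S$ and $\fY\otimes_S\fX\to R$, written as products,
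such that $(xy)x'=x(yx')$, $(yx)y'=y(xy')$ and
\[
    \fX\fY=J,\qquad \fY\fX=I.
\]
After replacing $\fX$ by $\fX I$ and $\fY$ by $\fY J$, we may and do
assume that $\fX=\fX I$ and $\fY=\fY J$. If $R$ and $S$ are complex
algebras, the context is \emph{linear} if the left and right actions of
$\mathbb C$ agree on $\fX$ and on $\fY$. A (linear) surjective Morita
context induces a (linear) equivalence between $\mathsf{Mod}$-$J$ and
$\mathsf{Mod}$-$I$ \cite{GS}.

By a \emph{graded equivalence} $F:\D(J)\to\D(I)$ we mean an equivalence
of categories admitting a natural isomorphism $F(M[1])\cong F(M)[1]$.
Such a functor is additive and preserves direct sums. Every equivalence
of triangulated categories is a graded equivalence.

\section{Perfect Complexes over $C^*$-Algebras}
\label{PerfectSec}

The goal of this section is to show that the absence of self-extensions
forces a complex over a $C^*$-algebra to split. The reason is that small
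non-zero singular values of the differential produce cycles of degree one
whose null-homotopies have large norm, and the closed graph theorem rules
this out. The following lemma is a relative form of this argument. Bars
denote norm closures.

\begin{lemma}
\label{GapLem}
Let $C$ be a unital $C^*$-algebra, and let $d,u\in C$ be commuting
elements such that $u\,\cc{dCd}\,u\subseteq dC+Cd$. Then
\[
    \cc{dC}=(1-u^2)\,\cc{dC}+dC
    \qquad\text{and}\qquad
    \cc{Cd}=\cc{Cd}\,(1-u^2)+Cd.
\]
\end{lemma}
\begin{proof}
The hypothesis also holds for $d^*$ and $u^*$, so it is enough to prove
the first equality. With the quotient norm from $C\oplus C$, the space
$dC+Cd$ is a Banach space continuously included in $C$. By the closed
graph theorem there is $\kappa>0$ such that each $x\in\cc{dCd}$ satisfies
$uxu=dy+y'd$ for some $y,y'$ with $\|y\|+\|y'\|\le\kappa\|x\|$. For
$\eta>0$ put
\[
    q_\eta=\eta^2(dd^*+\eta^2)^{-1},\qquad
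    r_\eta=(d^*d+\eta^2)^{-1/2}.
\]
Then $1-q_\eta=dr_\eta^2d^*$, and we have $\|q_\eta\|\le1$,
$\|q_\eta d\|\le\eta$, $\|r_\eta\|\le1/\eta$ and $\|dr_\eta\|\le1$.
Consequently
\begin{equation}
\label{BasicEq}
    \|q_\eta uxur_\eta\|\le\kappa\|x\|
    \qquad\text{for all } x\in\cc{dCd},\;\eta>0.
\end{equation}

Fix an irreducible representation of $C$ on $\fH$. Let $p$ and $p'$ be
the projections onto $\cc{d\fH}$ and $\cc{d^*\fH}$, and let $\xi\in p\fH$
be a unit vector. We claim that
\begin{equation}
\label{ProductEq}
    \|q_\eta u\xi\|\,\|p'ur_\eta\|\le\kappa .
\end{equation}
Indeed, take a unit vector $\chi$ and put $\zeta=p'ur_\eta\chi$. By
Kadison's transitivity theorem there is $c\in C$ with $\|c\|\le1$ and
$c\zeta=\|\zeta\|\xi$. The contractions
$x_\delta=(1-q_\delta)\,c\,r_\delta^2d^*d$ lie in $dCd$ and converge
strongly to $pcp'$ as $\delta\to0$. So (\ref{BasicEq}), applied to
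$x_\delta$ and evaluated on $\chi$, gives
$\|q_\eta u\xi\|\,\|\zeta\|\le\kappa$ in the limit.

Since $ud=du$ and $d=dp'$, we can write
$u=d\,(p'ur_\eta)(r_\eta d^*)+uq_\eta$. Therefore, for all $\eps,\eta>0$,
\begin{equation}
\label{TwoTermEq}
    \|q_\eps u^2\xi\|
    \le\|u\|\bigl(\eps\,\|p'ur_\eta\|+\|q_\eta u\xi\|\bigr).
\end{equation}
The function $\eta\mapsto\|q_\eta u\xi\|$ is continuous. It tends to
$\|u\xi\|$ as $\eta\to\infty$, and to $0$ as $\eta\to0$ because
$u\xi\in p\fH$. If $\|u\xi\|>\sqrt\eps$, we can thus choose $\eta$ with
$\|q_\eta u\xi\|=\sqrt\eps$. Then (\ref{ProductEq}) and (\ref{TwoTermEq})
yield
\[
    \|q_\eps u^2\xi\|\le(\kappa+1)\|u\|\sqrt\eps .
\]
If $\|u\xi\|\le\sqrt\eps$, this inequality is obvious.

Choose $\eps$ so that the right hand side is at most $\frac12$. This
choice does not depend on the representation. Every $m\in\cc{dC}$ has
range in $p\fH$, and hence $\|q_\eps u^2m\|\le\frac12\|m\|$ in $C$. The
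map $m\mapsto m-q_\eps u^2m$ is therefore a bijection of the Banach space
$\cc{dC}$ onto itself. Since
$m-q_\eps u^2m=(1-u^2)m+(1-q_\eps)u^2m$ and $1-q_\eps\in dC$, the lemma
follows.
\end{proof}

We call a bounded complex of finitely generated free modules a
\emph{finite free complex}. Morphisms between such complexes in the
derived category are homotopy classes of chain maps.

\begin{proposition}
\label{SplitProp}
Let $K$ be a finite free complex over a unital $C^*$-algebra $R$. Let
$t,u$ be endomorphisms of $K$ in $\D(R)$ such that $tu=t=ut$ and
\[
    u[1]\circ x\circ u=0\qquad\text{for all } x:K\to K[1].
\]
Then $t^4$ factors through a finite direct sum of shifts of $R$.
\end{proposition}
\begin{proof}
Represent $t$ and $u$ by chain maps. We regard them as elements of the
$C^*$-algebra $C=\End_R(\bigoplus_jK^j)\cong M_N(R)$, and do the same
with the differential $d=\sum_jd_j$, where $d_j:K^j\to K^{j+1}$. Both $t$
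and $u$ commute with each $d_j$.

An element $x\in\cc{d_jCd_j}$ has a single component $K^j\to K^{j+1}$,
and $dx=0=xd$. So it is a chain map $K\to K[1]$, and $uxu$ is
null-homotopic. The component $K^j\to K^{j+1}$ of the homotopy relation
shows that $uxu\in d_jC+Cd_j$. Thus Lemma~\ref{GapLem} applies to $d_j$
and $u$.

By assumption $t(1-u^2)=d\sigma+\sigma d$ for some $\sigma$ of degree
$-1$. If $m\in\cc{d_jC}$, then $dm=0$ and $\sigma m$ has range in $K^j$,
so $t(1-u^2)m=d_j\sigma m$. Also $td_jC\subseteq d_jC$. Hence
Lemma~\ref{GapLem} gives the first of the inclusions
\[
    t\,\cc{d_jC}\subseteq d_jC,\qquad \cc{Cd_j}\,t\subseteq Cd_j .
\]
The second follows in the same way from a null-homotopy of $(1-u^2)t$.
Now write $d_j=ab$, with $a=(d_jd_j^*)^{1/4}\in\cc{d_jC}$ and
$b=\lim_{\eps\to0}(d_jd_j^*+\eps)^{-1/4}d_j\in\cc{Cd_j}$. Then
\[
    t^2d_j=(ta)(bt)=d_js_jd_j
\]
for some $s_j\in C$, which we can take to have a single component
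$K^{j+1}\to K^j$.

Put $s=\sum_js_j$. Then $t^2d=dsd$, so the map $t'=t^2-ds-sd$ satisfies
$t'd=0=dt'$. Let $K_0$ be the graded module underlying $K$, with zero
differential. Then $t'$ is a chain map $K\to K_0$, and also a chain map
$K_0\to K$. Since $t^4$ is homotopic to $t'\circ t'$, it factors through
$K_0$.
\end{proof}

A perfect complex is a direct summand of a finite free complex. Taking
for $t=u$ the corresponding idempotent, we obtain

\begin{corollary}
Let $K$ be a perfect complex over a unital $C^*$-algebra with
$\Hom(K,K[1])=0$. Then $K$ is isomorphic to a finite direct sum of shifts
of finitely generated projective modules.
\end{corollary}

\section{Derived Equivalence and Morita Contexts}
\label{DerivedSec}

Let $I$ be a root-closed $^*$-ideal of a unital $C^*$-algebra $R$. Let
$J$ be a flat idempotent ideal with enough local units in an arbitrary
unital ring $S$, and suppose that $F:\D(J)\to\D(I)$ is a graded
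equivalence. We put $X=F(J)$, and let $\lambda:S\to\End(X)$ be the ring
homomorphism induced by left multiplication on $J$. By
Lemma~\ref{CohomLem} and (\ref{AdjEq}),
\begin{equation}
\label{ProRepEq}
    \Hom(X,M)\otimes_SJ\cong H^0(F^{-1}\Gamma_IM),
\end{equation}
naturally in $M\in\D(R)$. Taking $M=X[n]$ we find that
\begin{equation}
\label{RigidEq}
    x\circ\lambda_b=0
    \qquad\text{for all } b\in J,\; x:X\to X[n],\; n\ne0 .
\end{equation}
The complex $X$ need not be perfect. The next lemma is a substitute for
this. Its proof uses the standard way of extending a homological functor
from compact objects, see \cite{Krause}.

\begin{lemma}
\label{CompactLem}
For every $b\in J$, the morphism $\lambda_b$ factors through a finite
free complex.
\end{lemma}
\begin{proof}
Consider the category of pairs $(K,\alpha)$, where $K$ is a finite free
complex and $\alpha:X\to K$ is a morphism. It is cofiltered: it has
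finite products, and if $g\alpha=g'\alpha$ for $g,g':K\to K'$, then
$\alpha$ lifts to the homotopy fibre of $g-g'$. Hence
\[
    U(M)=\varinjlim\nolimits_{(K,\alpha)}\Hom(K,M)
\]
is a homological functor on $\D(R)$ that preserves direct sums. The class
$[\alpha,g]$ of $g:K\to M$ is additive in $\alpha$, as one sees by
passing to $K\oplus K$. So $[\alpha,g]\cdot s=[\alpha\lambda_s,g]$ makes
$U(M)$ a right $S$-module. The natural map $U(M)\to\Hom(X,M)$,
$[\alpha,g]\mapsto g\alpha$, is $S$-linear, and it is bijective when $M$
is a finite free complex. Consider
\[
    U(M)\otimes_SJ\longrightarrow\Hom(X,M)\otimes_SJ .
\]
Both sides are homological in $M$, because $J$ is flat. Both preserve
direct sums, the right hand side by (\ref{ProRepEq}). The map is
bijective for all shifts of $R$, and therefore for every $M$.

Taking $M=X$, we can write $\id_X\otimes b=\sum_ig_i\alpha_i\otimes b_i$
with $\alpha_i:X\to K_i$ and $g_i:K_i\to X$. Thus
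$\lambda_b=\sum_ig_i\alpha_i\lambda_{b_i}$ factors through
$\bigoplus_iK_i$.
\end{proof}

\begin{lemma}
\label{FreeLem}
For every $b\in J$, the morphism $\lambda_b$ factors through a finite
direct sum of shifts of $R$.
\end{lemma}
\begin{proof}
The elements $b$ with this property form an ideal, so we may assume that
there are $e,f\in J$ as in (\ref{LocalEq}). By Lemma~\ref{CompactLem} we
have $\lambda_f=\beta\alpha$, with $\alpha:X\to K$, $\beta:K\to X$ and
$K$ finite free. Put $t=\alpha\lambda_e\beta$ and
$u=\alpha\lambda_f\beta$. Then $tu=t=ut$. For $x:K\to K[1]$, equation
(\ref{RigidEq}) gives $(\beta[1]\,x\,\alpha)\lambda_f=0$, and hence
$u[1]\,x\,u=0$. So Proposition~\ref{SplitProp} applies to $t^4$, and it
remains to note that
$\lambda_b=\lambda_{e^4}\lambda_b=\beta t^4\alpha\lambda_b$.
\end{proof}

\begin{theorem}
\label{DerivedTheo}
Let $I$ be a root-closed $^*$-ideal of a unital $C^*$-algebra $R$, and
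let $J$ be a flat idempotent ideal with enough local units in a unital
ring $S$. If there is a graded equivalence $F:\D(J)\to\D(I)$, then there
is a surjective Morita context between $J$ and $I$. If $S$ is a complex
algebra and $F$ is linear, then the context is linear.
\end{theorem}
\begin{proof}
We work in the graded ring $\Hom^\bullet(R\oplus X,R\oplus X)$, whose
product is $g\cdot g'=g[n]\circ g'$ for $g'$ of degree $n$. Its corner
$\Hom^\bullet(R,R)$ is $R$, in degree zero. The map $\lambda$ is
injective on $J$, and we identify $J$ with $\lambda(J)$. An endomorphism
$\varphi$ of the module $J$, composed with left multiplication by $b$, is
left multiplication by $\varphi(b)$. Together with (\ref{RigidEq}), this
shows that $\Hom^\bullet(X,X)\cdot J=J$. Define
\[
    \fX=J\cdot\Hom^\bullet(R,X),\qquad \fY=\Hom^\bullet(X,R)\cdot J .
\]
These are bimodules with $\fX\fY\subseteq J$ and $\fY\fX\subseteq R$, and
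the products are associative. Lemma~\ref{FreeLem} says that
$J\subseteq\Hom^\bullet(R,X)\cdot\Hom^\bullet(X,R)$. Since $J=J^3$, we
get $\fX\fY=J$. The module $\Hom^\bullet(R,X)=H^\bullet(X)$ is firm, so
$\fX=\fX I$, and the ideal $I'=\fY\fX$ is contained in $I$.

To see that $I'=I$, let $M=R/I'$. As $J=\fX\fY\fX\fY=\fX I'\fY$, we have
\[
    \Hom^\bullet(X,M)\cdot J
    \subseteq\Hom^\bullet(R,M)\cdot I'\fY=(MI')\cdot\fY=0 .
\]
By (\ref{ProRepEq}), all cohomology groups of $F^{-1}\Gamma_IM$ vanish.
So $\Gamma_IM=0$, which means that $MI=0$, i.e.\ $I\subseteq I'$.

If $F$ is linear, then $\lambda_z=z\,\id_X$ for $z\in\mathbb C$, so the
context is linear.
\end{proof}

For $J=S$ and $I=R$ this gives

\begin{corollary}
A unital ring that is derived equivalent to a unital $C^*$-algebra is
Morita equivalent to it.
\end{corollary}

The theorem applies to $J=\PB$ by Lemma~\ref{FlatLem}. Larger ideals of
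$\cB$ may lack local units. They can nevertheless be treated, because the
Pedersen ideal can be recognized in their derived categories. The use of
Koszul complexes below is modelled on \cite{BN}.

\begin{proposition}
\label{RestrictProp}
Let $I\subseteq\cA$ and $J\subseteq\cB$ be dense root-closed $^*$-ideals
of $C^*$-algebras. Then every graded equivalence $\D(J)\to\D(I)$
restricts to a graded equivalence $\D(\PB)\to\D(\PA)$.
\end{proposition}
\begin{proof}
Put $R=\widetilde{\cA}$ and $P=\PA\subseteq I$. Since
$P\otimes_RI\cong PI=P$, we have $\D(P)\subseteq\D(I)$. It suffices to
describe this subcategory in terms preserved by graded equivalences. Let
$\mathcal N$ be the class of all $M\in\D(I)$ with $\Hom^\bullet(K,M)=0$
for every compact object $K$ of $\D(I)$. We show that $\D(P)$ is the left
orthogonal of $\mathcal N$ in $\D(I)$.

A compact object $K$ of $\D(I)$ is compact in $\D(R)$ by (\ref{AdjEq}).
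So we may take it to be a bounded complex of finitely generated
projective modules. Then $K/KI$ is acyclic, hence contractible, and so
$K/K\cA$ is acyclic. For $a\in\cA$, choose $a'\in P$ with $\|a-a'\|<1$.
This shows that $1-a$ is invertible modulo $P$, so $\cA/P$ lies in the
Jacobson radical of $R/P$. By Nakayama's lemma $K/KP$ is acyclic, i.e.\
$K\in\D(P)$. Consequently, every $M\in\D(I)$ with $\Gamma_PM=0$ belongs
to $\mathcal N$.

Conversely, let $M\in\mathcal N$. For $e\in P$, the cone of $1-e:R\to R$
is acyclic modulo $P$, and so it is a compact object of $\D(I)$.
Therefore $1-e$ acts bijectively on $H^\bullet(M)$, and $H^\bullet(M)b=0$
whenever $be=b$. Such elements $b$ generate $P$, so $\Gamma_PM=0$.

Thus $\mathcal N=\{M\in\D(I)\mid\Gamma_PM=0\}$, and $\D(P)$ is left
orthogonal to $\mathcal N$. For any $M\in\D(I)$, the cone of
$\Gamma_PM\to M$ lies in $\mathcal N$. If $M$ is left orthogonal to
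$\mathcal N$, it is therefore a summand of $\Gamma_PM$, and lies in
$\D(P)$.
\end{proof}

\section{Morita Contexts and $C^*$-Algebras}
\label{CStarSec}

It remains to construct an imprimitivity bimodule. For unital algebras
and linear contexts this is Beer's theorem \cite{Beer}. We need the
non-unital and non-linear case, and include a proof. It is in the spirit
of the theorems of Gardner \cite{Gardner} and Okayasu \cite{Okayasu} on
algebra isomorphisms of $C^*$-algebras, and of Kaplansky's description of
ring isomorphisms of Banach algebras \cite{Kap}.

Let $(\fX,\fY)$ be a surjective Morita context between
$\PB\subseteq\widetilde{\cB}$ and $\PA\subseteq\widetilde{\cA}$, not
necessarily linear. We use two standard facts
\cite[Sects.~2.8 and 2.9]{Dix}. The simple left $\widetilde{\cA}$-modules
not killed by $\PA$ are, up to isomorphism, exactly the spaces $\fH_\pi$
of the irreducible representations $\pi\in\widehat{\cA}$, and they are
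pairwise non-isomorphic. Moreover, finitely many linearly independent
vectors in these spaces can be sent to arbitrary vectors in the
respective spaces by a single element of $\cA$ (Kadison transitivity).

For $\pi\in\widehat{\cA}$, let $\fY$ map
$\fX\otimes_{\widetilde{\cA}}\fH_\pi$ to $\fH_\pi$ by
$y(x\otimes\xi)=(yx)\xi$. Let $\fK_\pi$ be the quotient of this tensor
product by the elements killed by $\fY$. It is non-zero, since
$\PA\fH_\pi\ne0$. For $0\ne\eta\in\fK_\pi$ we have $\fY\eta=\fH_\pi$, and
so $\PB\eta=\fK_\pi$. Thus $\fK_\pi$ is simple, and we fix an inner
product making it an irreducible representation of $\cB$. The elements
$x\in\fX$ and $y\in\fY$ act by additive maps
\[
    x_\pi:\fH_\pi\to\fK_\pi,\qquad y_\pi:\fK_\pi\to\fH_\pi,
\]
compatibly with all products. The symmetric construction recovers
$\fH_\pi$ from $\fK_\pi$, so we can identify the sets $\widehat{\cA}$ and
$\widehat{\cB}$. The two constructions also give mutually inverse maps
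between the endomorphism rings of $\fH_\pi$ and $\fK_\pi$, both of which
are $\mathbb C$. Hence there is a field automorphism $\sigma_\pi$ of
$\mathbb C$ such that all $x_\pi$ are $\sigma_\pi$-semilinear and all
$y_\pi$ are $\sigma_\pi^{-1}$-semilinear. If the context is linear, then
$\sigma_\pi=\id$.

The next lemma is a gliding hump argument of the kind used by Johnson
\cite{Johnson}.

\begin{lemma}
\label{HumpLem}
Let $x\in\fX$ and $y\in\fY$. Then the direct sum of the spaces
$y_\pi(\fK_\pi)$, over all $\pi$ for which $x_\pi$ is discontinuous, is
finite-dimensional.
\end{lemma}
\begin{proof}
Suppose not. Then there are such representations $\pi_n$, not necessarily
distinct, and unit vectors $\eta_n\in\fK_{\pi_n}$ for which the vectors
$\xi_n=y\eta_n$ are linearly independent. Consider the closed left ideals
$L_n=\{a\in\cA\mid a\xi_j=0\text{ for }j<n\}$. The map $L_n\to\fH_{\pi_n}$,
$a\mapsto a\xi_n$, is onto by transitivity, and hence open. A
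discontinuous additive map is unbounded on every neighbourhood of zero.
So we can choose inductively $a_n\in L_n$ with $\|a_n\|\le2^{-n}$ and
$\|x(a_1+\dots+a_n)\xi_n\|\ge n$. For $a=\sum_na_n$ we obtain
$\|(xay)\eta_n\|\ge n$ for all $n$. This is impossible, since
$xay\in\cB$.
\end{proof}

Let $\Omega_+$ and $\Omega_-$ be the sets of those $\pi$ for which
$\sigma_\pi$ is the identity and complex conjugation, respectively. Let
$\Omega_0$ be the set of the remaining $\pi$.

\begin{lemma}
\label{PartitionLem}
The sets $\Omega_+$, $\Omega_-$, $\Omega_0$ are open and closed in
$\widehat{\cA}$ and in $\widehat{\cB}$, and so give decompositions
$\cA=\cA_+\oplus\cA_-\oplus\cA_0$ and $\cB=\cB_+\oplus\cB_-\oplus\cB_0$.
The algebras $\cA_0$ and $\cB_0$ are strongly Morita equivalent. For
$\pi\in\Omega_\pm$, all $x_\pi$ and $y_\pi$ are continuous.
\end{lemma}
\begin{proof}
Let $\pi\in\Omega_\pm$, and suppose that some $x_\pi$ is discontinuous.
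By Lemma~\ref{HumpLem} every $y_\pi$ has finite rank, and hence so does
every element of $\pi(\PA)$. Writing $x=\sum_ix_ia_i$ with $a_i\in\PA$,
and using that the $(x_i)_\pi$ are real-linear, we see that $x_\pi$ is
continuous after all. By symmetry, the $y_\pi$ are continuous too.

For $\pi\in\Omega_0$ the automorphism $\sigma_\pi$ is discontinuous, and
so is every non-zero $x_\pi$. By Lemma~\ref{HumpLem}, each product $yx$
has finite rank on $\bigoplus_{\pi\in\Omega_0}\fH_\pi$. So $\cA$ acts on
this space by compact operators. By the structure theory of
$C^*$-algebras of compact operators \cite[Sect.~1.4]{Arv}, its image is
the $c_0$-direct sum of the algebras $\mathcal K(\fH_\pi)$,
$\pi\in\Omega_0$, and has spectrum $\Omega_0$. Thus $\Omega_0$ is closed
in $\widehat{\cA}$.

For $z\in\mathbb C\subseteq\widetilde{\cB}$ and $z'\in\mathbb C$, the
element $(yz)x-z'(yx)$ of $\cA$ acts on $\fH_\pi$ as
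$(\sigma_\pi^{-1}(z)-z')\,\pi(yx)$. So $\Omega_+$ is the set of all $\pi$
vanishing on the elements of this form with $z'=z$, and $\Omega_-$ is
described likewise with $z'=\cc z$. Both sets are therefore closed. Three
disjoint closed sets covering $\widehat{\cA}$ are also open.

The same arguments apply to $\cB$. Finally, $\cA_0$ and $\cB_0$ are both
strongly Morita equivalent to $c_0(\Omega_0)$.
\end{proof}

\begin{proposition}
\label{ImprimProp}
The algebra $\cA_+$ is strongly Morita equivalent to $\cB_+$, and $\cA_-$
is strongly Morita equivalent to $\cB_-^{\op}$.
\end{proposition}
\begin{proof}
The conjugate algebra of $\cB$ has the same underlying ring as $\cB$ and
is isomorphic to $\cB^{\op}$. Passing to it exchanges $\Omega_+$ and
$\Omega_-$, so only the first assertion needs proof. Let $\pi$ range over
$\Omega_+$, and represent $\cA_+$ on $\fH=\bigoplus\fH_\pi$ and $\cB_+$
on $\fK=\bigoplus\fK_\pi$. We view $x\in\fX$ and $y\in\fY$ as families of
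bounded operators $(x_\pi)$ and $(y_\pi)$. These families need not be
uniformly bounded.

Give the families $x$, $x^*$ degree $1$, the families $y$, $y^*$ degree
$-1$, and the elements of $\cA$ and $\cB$ degree $0$. We claim that every
composable word of total degree zero in these letters defines an element
of $\cA_+$ or of $\cB_+$. Letters of degree zero can be absorbed into
their neighbours. After this, a word of degree zero with more than one
letter contains two adjacent letters of opposite degrees. Their product
is one of $yx$, $xy$, $x^*y^*=(yx)^*$ or $y^*x^*=(xy)^*$, so it comes
from $\cA$ or $\cB$. The claim follows by induction on the length.

For fixed $x$ and $y$, the map $\cA\to\cB_+$, $a\mapsto xay$, is linear
and has closed graph. By transitivity, $\|x_\pi\|\,\|y_\pi\|$ is at most
the norm of this map for every $\pi$. Hence, given finitely many elements
of $\fX$ and $\fY$, there are numbers $c_\pi>0$ such that the rescaled
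families $(c_\pi x_\pi)$ and $(c_\pi^{-1}y_\pi)$ are all uniformly
bounded. This rescaling does not change expressions of degree zero.

Let $E$ be the closed linear span of the families
\begin{equation}
\label{GeneratorEq}
    x\,z^{1/2}\,w\,a,\qquad\text{where}\quad
    z=x'^*x',\quad w=yy^*,
\end{equation}
with $x,x'\in\fX$, $y\in\fY$ and $a\in\cA$. They are unchanged by
rescaling, so they are bounded operators $\fH\to\fK$. Clearly $E$ is a
$(\cB_+,\cA_+)$-bimodule. Take two generators $e_i=x_iz_i^{1/2}w_ia_i$,
and rescale so that all the families involved are bounded. For
$\operatorname{Re}s>0$ define
\[
    f(s)=a_1^*\,w_1^{2s}z_1^s\,x_1^*x_2\,z_2^s\,w_2\,a_2,
    \qquad
    g(s)=x_1\,z_1^sw_1^{2s}\,a_1a_2^*\,w_2\,z_2^s\,x_2^* .
\]
These functions are holomorphic in norm, and bounded by a constant times
$M^{\operatorname{Re}s}$ for some $M>0$. At positive integers their
values are words of degree zero, and so lie in $\cA_+$ and $\cB_+$,
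respectively. Let $\psi$ be a bounded functional vanishing on $\cA_+$.
Then $M^{-s}\psi(f(s))$ is a bounded holomorphic function on the right
half-plane that vanishes at $1,2,3,\dots$ These points violate the
Blaschke condition, so the function is zero. Hence
$e_1^*e_2=f(\frac12)\in\cA_+$. In the same way
$e_1e_2^*=g(\frac12)\in\cB_+$.

The closed spans of $E^*E$ and $EE^*$ are thus ideals of $\cA_+$ and
$\cB_+$. Given $\pi$, choose $x$ and $y$ with $x_\pi\ne0\ne y_\pi$. By
transitivity there are $a_1,a_2,a_3\in\cA$ such that the generator
$(xa_1)(x^*x)^{1/2}(a_2y)(a_2y)^*a_3$ is non-zero at $\pi$. So neither
ideal lies in a primitive ideal, and $E$ is an imprimitivity bimodule.
\end{proof}

We can now put the pieces together.

\begin{theorem}
\label{MainTheo}
For arbitrary $C^*$-algebras $\cA$ and $\cB$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $\cA$ and $\cB$ are strongly Morita equivalent.
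\item[(ii)] $\PA$ and $\PB$ are formally Morita equivalent.
\item[(iii)] $\D(\PA)$ and $\D(\PB)$ are equivalent as
$\mathbb C$-linear triangulated categories.
\item[(iv)] For some dense root-closed $^*$-ideals $I\subseteq\cA$ and
$J\subseteq\cB$, there is a $\mathbb C$-linear graded equivalence
$\D(J)\to\D(I)$.
\end{enumerate}
If linearity is omitted from (iii) and (iv), then each of them holds if
and only if there are decompositions $\cA=\cA_1\oplus\cA_2$ and
$\cB=\cB_1\oplus\cB_2$ such that $\cA_1$ is strongly Morita equivalent to
$\cB_1$ and $\cA_2$ is strongly Morita equivalent to $\cB_2^{\op}$.
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) is \cite[Thm.~3.7]{BW01}. An equivalence
bimodule as in (ii) and its conjugate form a linear surjective Morita
context. So the categories of firm modules are linearly equivalent, which
gives (iii). It is clear that (iii) implies (iv).

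Assume (iv), with or without linearity. By
Proposition~\ref{RestrictProp} we may take $I=\PA$ and $J=\PB$.
Theorem~\ref{DerivedTheo} provides a surjective Morita context.
Lemma~\ref{PartitionLem} and Proposition~\ref{ImprimProp} then give the
stated decompositions, with $\cA_1=\cA_+\oplus\cA_0$ and $\cA_2=\cA_-$,
and likewise for $\cB$. In the linear case the context is linear, so
$\cA=\cA_+$ and $\cB=\cB_+$, and (i) follows.

Conversely, suppose that such decompositions exist. Then $\cA$ is
strongly Morita equivalent to $\cB_1\oplus\cB_2^{\op}$. The latter is
isomorphic to $\cB$ as a real $^*$-algebra, by an isomorphism that
matches the Pedersen ideals. So $\D(\PA)$ and $\D(\PB)$ are equivalent as
triangulated categories.
\end{proof}

\section{Closed $^*$-Ideals and Examples}
\label{IdealSec}

In \cite{BW01}, a $^*$-ideal of a $^*$-algebra is called \emph{closed} if
it is the kernel of a $^*$-representation on a pre-Hilbert space. The
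lattice $\mathfrak L(\PA)$ of closed $^*$-ideals of $\PA$ is isomorphic
to the lattice of norm closed ideals of $\cA$ \cite[Prop.~4.4]{BW01}.
That lattice is preserved by strong Morita equivalence and by passage to
the opposite algebra on a summand. Theorem~\ref{MainTheo} therefore gives

\begin{corollary}
If there is a graded equivalence between $\D(\PA)$ and $\D(\PB)$, linear
or not, then the lattices $\mathfrak L(\PA)$ and $\mathfrak L(\PB)$ are
isomorphic.
\end{corollary}

Consider now general $^*$-algebras over $\mathsf C=\mathsf R(\mathrm i)$,
with $\mathsf R$ an ordered ring. The invariance of the lattice is proved
in \cite[Thm.~5.4]{BW01} for idempotent algebras, and for bimodules
satisfying the conditions \textbf{P} and \textbf{Q}, which say that all
induced inner products are positive. Both assumptions can be removed by
an elementary argument. As in \cite{BW01}, put
$\Phi_{\fX}(\mathcal I)=\{b\in\cB\mid
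\SP{x,by}_{\cA}\in\mathcal I\text{ for all }x,y\in\fX\}$.

\begin{proposition}
Let $\cA$ and $\cB$ be arbitrary $^*$-algebras over $\mathsf C$, and let
$\fX$ satisfy the axioms of a $(\cB,\cA)$-equivalence bimodule except
possibly \textbf{P} and \textbf{Q}. Then $\Phi_{\fX}$ and
$\Phi_{\cc{\fX}}$ are mutually inverse isomorphisms between the lattices
of closed $^*$-ideals.
\end{proposition}
\begin{proof}
Let $\mathcal I=\ker\pi$. For each vector $\phi$ of $\pi$, the Hermitian
form $(x,y)\mapsto\SP{\phi,\pi(\SP{x,y}_{\cA})\phi}$ on $\fX$ is positive
semi-definite, because $\SP{x,x}_{\cA}$ is positive. Dividing by its null
space gives a $^*$-representation $\rho_\phi$ of $\cB$. By polarization
in $\phi$, the kernel of $\bigoplus_\phi\rho_\phi$ is
$\Phi_{\fX}(\mathcal I)$, which is therefore closed.

By fullness and \cite[Lem.~5.2]{BW01},
$\Phi_{\cc{\fX}}\Phi_{\fX}(\mathcal I)
=\{a\mid\cA a\cA\subseteq\mathcal I\}$. For $a$ in this set we have
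$\pi(a^*aa^*)=0$. Hence $\pi(aa^*)^2=0$, and so $\pi(a)=0$. Thus
$\Phi_{\cc{\fX}}\Phi_{\fX}(\mathcal I)=\mathcal I$. The other composition
is treated symmetrically, and both maps preserve inclusions.
\end{proof}

We end with two examples showing that neither of the two requirements on
the equivalence in Theorem~\ref{MainTheo}(iv) can be dropped.

\begin{remark}
\upshape
Compatibility with the shift is necessary. The categories $\D(\mathbb C)$
and $\D(\mathbb C^2)$ consist of the vector spaces graded by $\mathbb Z$
and by $\mathbb Z\sqcup\mathbb Z$, respectively. Any bijection of these
two sets gives a linear equivalence of categories. But $\mathbb C$ and
$\mathbb C^2$ are not Morita equivalent.
\end{remark}

\begin{remark}
\upshape
Linearity is necessary for (i). Connes \cite{Connes} constructed a factor
$\cA$ of type III with separable predual that is not isomorphic to
$\cA^{\op}$. A unital $C^*$-algebra strongly Morita equivalent to $\cA$
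is a non-zero corner of some $M_n(\cA)$, and hence is isomorphic to
$\cA$. So $\cA$ and $\cA^{\op}$ are not strongly Morita equivalent. They
are isomorphic as rings, and so their derived categories are equivalent.
\end{remark}

\end{document}
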